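\documentclass[aps,prx,reprint,onecolumn,tightenlines,11pt,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tow}{\operatorname{tow}}

\begin{document}
\title{Laplacian eigenvalues of trees and the cost of algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
We solve the Laplacian form of Hoffman's eigenvalue problem for trees. A monic integer polynomial divides the Laplacian characteristic polynomial of some tree if and only if its roots are real and nonnegative and every repeated root is an algebraic unit. In particular, every totally positive algebraic integer is a Laplacian eigenvalue of a tree, which strengthens the theorems of Estes and Salez on adjacency eigenvalues. We also determine how shallow the trees in Salez's theorem can be. Every totally real algebraic integer of degree $n$ is an adjacency eigenvalue of a tree of radius at most $\log^* n+9$, and some require radius at least $\log^* n-1$. In contrast, the normalized Laplacian eigenvalues of trees are exactly the algebraic numbers with all conjugates in $[0,2]$, and radius three always suffices.
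\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A network of identical oscillators, or of qubits with uniform Heisenberg couplings \cite{bose}, resonates at frequencies set by the Laplacian matrix of its graph. When the couplings cannot be tuned, the graph is the only thing left to design. The connected graphs with the fewest couplings are trees, and one would like to know which frequencies a tree can supply.

The first restriction is arithmetic. An eigenvalue of a symmetric integer matrix is a totally real algebraic integer. Hoffman \cite{hoffman} conjectured that every such number is an adjacency eigenvalue of a graph, and Estes \cite{estes} proved it; see also \cite{beg}. Salez \cite{salez} showed that the graph can be a tree. Li, So, and Gutman \cite{lsg} used his theorem to prescribe several adjacency eigenvalues at once.

These constructions do not control the Laplacian, whose diagonal changes whenever a branch is added. The answer must also be different. Grone, Merris, and Sunder \cite{gms} showed in 1990 that an integer Laplacian eigenvalue greater than one is simple in every tree, and the same holds for any eigenvalue that is not an algebraic unit. Recently, Osborne and Houck \cite{oh} used the arithmetic of Laplacian spectra to show that trees are very expensive as quantum wires. To our knowledge, it has remained open whether there are further obstructions, even for a single eigenvalue.
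\begin{prob}[Hoffman's problem for the Laplacian of a tree]\label{prob:lap}
Determine the monic integer polynomials that divide the Laplacian characteristic polynomial of a tree. In particular, is every totally positive algebraic integer a Laplacian eigenvalue of a tree?
\end{prob}
We resolve this problem in Theorem \ref{theorem:main}: the roots must be real and nonnegative, the repeated roots must be units, and nothing else is required. Salez's theorem follows, with the added conclusion that the tree can be taken to be the subdivision of another tree. We also identify the Laplacian eigenvalues of linear multiplicity in random trees and in sparse random graphs.

The induction in \cite{salez} adds a level to the tree for each unit of algebraic degree. This raises a second question.
\begin{prob}\label{prob:radius}
How large a radius is needed to realize every totally real algebraic integer of degree $n$ as an adjacency eigenvalue of a tree?
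\end{prob}
We show in Theorem \ref{theorem:radius} that the answer is $\log^* n+O(1)$, where $\log^*$ is the iterated logarithm. No fixed radius suffices, and the obstruction comes from the prime $2$. The lower bound holds for the Laplacian too, but we do not prove a matching upper bound there. For the normalized Laplacian, we classify the eigenvalues of trees and show that the optimal radius is three.

Our starting point is the method of grounded Weyl functions from \cite{oh}. There, the shape of a tree is fixed, and a few branch multiplicities are tuned until an entry of the resolvent has the desired poles. We let the multiplicities of all possible branches vary at once. Their contributions then form an additive monoid, and a prescribed pole exists when this monoid contains a particular element. Salez \cite{salez} studied the corresponding monoid for adjacency matrices and showed, by explicit identities, that it is a group and then a field. The Laplacian monoid need not be a field. We prove that it is a group by working over $\R$, and then test membership one prime at a time.

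\section{Preliminaries}
Trees are finite and unweighted. We write $A$, $D$, and $L=D-A$ for the adjacency, degree, and Laplacian matrices. An algebraic number is totally real, or totally positive, if all of its conjugates are real, or positive. A unit is an algebraic integer whose reciprocal is an algebraic integer.

If $B$ is a tree with root $z$, its branches $B_1,\dots,B_k$ are the components of $B-z$, each rooted at its neighbor of $z$. The height of $B$ is the largest distance from $z$. The radius of a tree is its least height over all choices of root. Stars are rooted at their centres.

Let $P\in\Q[x]$ be squarefree with real roots $\theta_1,\dots,\theta_n$. We write $K=\Q[x]/(P)$, denote the class of $x$ by $\theta$, and regard $K$ as a subset of $K\otimes\R=\R^n$ by evaluation at the roots. For a prime $p$, we write $K_p=K\otimes\Q_p$. If $H\subset K$ is an additive monoid, then $H_p$ denotes its closure in $K_p$. This closure is a $\Z_p$-module, because the nonnegative integers are dense in $\Z_p$.

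\subsection{Grounded Weyl functions}
We recall the following from \cite{oh}.
\begin{definition}
The grounded Laplacian and grounded Weyl function of a tree $B$ with root $z$ are
\[
R(B)=L(B)+e_ze_z^\intercal,\qquad W_B(x)=[(R(B)-x\mathbb I)^{-1}]_{z,z}.
\]
We abbreviate $u_B=W_B-1$.
\end{definition}
\begin{lemma}[of Osborne and Houck \cite{oh}]\label{lemma:weyl}
If $B$ has branches $B_1,\dots,B_k$, then as rational functions,
\[
W_B=\Bigl(1-x-\sum_{i}u_{B_i}\Bigr)^{-1},\qquad
[(L(B)-x\mathbb I)^{-1}]_{z,z}=\Bigl(-x-\sum_i u_{B_i}\Bigr)^{-1}.
\]
\end{lemma}
\begin{proof}
Deleting the row and column of $z$ from either $R(B)$ or $L(B)$ leaves $\bigoplus_i R(B_i)$. The Schur complements at $z$ are therefore $k+1-x-\sum_iW_{B_i}$ and $k-x-\sum_iW_{B_i}$.
\end{proof}
A pole of a resolvent entry is an eigenvalue. Hence, to make $\theta$ a Laplacian eigenvalue, it suffices to choose branches with $\sum_iu_{B_i}(\theta)=-\theta$. The next lemma is the known obstruction; compare \cite{gms}.
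\begin{lemma}\label{lemma:unit}
Every eigenvalue of a grounded Laplacian is a totally positive unit. Every repeated Laplacian eigenvalue of a tree is a unit.
\end{lemma}
\begin{proof}
The matrix $R(B)$ is a positive semidefinite integer matrix. It is obtained from the Laplacian of $B$, with a new leaf attached at $z$, by deleting the row and column of that leaf. The matrix-tree theorem gives $\det R(B)=1$, which proves the first claim.

A repeated eigenvalue of $L(B)$ has an eigenvector that vanishes at $z$. Its restriction to some branch $B_i$ is nonzero, and that restriction is an eigenvector of $R(B_i)$.
\end{proof}

\subsection{Sums of Weyl values}
Branches can be added but not subtracted. The following two lemmas remove this difficulty. The first produces trees with a pole just to either side of one root, and no pole near the others.
\begin{lemma}\label{lemma:cone}
Let $\Gamma\subset\R^n$ be an additive monoid such that:
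\begin{enumerate}
\item[\textup{(i)}] each coordinate projection of $\Gamma$ contains numbers of both signs and has an accumulation point in $\R$;
\item[\textup{(ii)}] there are $\gamma,\gamma'\in\Gamma$ with no zero coordinates whose ratios $\gamma_j/\gamma'_j$ are pairwise distinct.
\end{enumerate}
Let $a_j,b_j,c_j$ be real, with $b_j\neq0$ and $\eta_j\neq a_j$ for every $\eta\in\Gamma$ and every $j$. Then the vectors
\[
\Bigl(c_j+\frac{b_j}{a_j-\eta_j}\Bigr)_{j=1}^n,\qquad \eta\in\Gamma,
\]
generate $\R^n$ as a convex cone.
\end{lemma}
\begin{proof}
Fix $j$. Suppose that $\alpha$ and $\beta$ have opposite signs and lie in the $j$th projection of $\Gamma$. By Dirichlet's approximation theorem, there are positive integers $r,s$ with $r\alpha+s\beta$ arbitrarily small. Thus $-\alpha$ is a limit of the numbers $(r-1)\alpha+s\beta$. The closure of the projection is therefore a subgroup of $\R$ with an accumulation point, so the projection is dense.

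Next, we find a nonnegative real combination $v$ of elements of $\Gamma$ with $v_j=0$ and $v_i\neq0$ for all $i\neq j$. If $\gamma_j$ and $\gamma'_j$ have opposite signs, a combination of $\gamma$ and $\gamma'$ works by (ii). Otherwise, choose $\gamma''\in\Gamma$ whose $j$th coordinate has the other sign. There are $t,t'>0$ for which $\gamma''+t\gamma$ and $\gamma''+t'\gamma'$ vanish in coordinate $j$. By (ii), their difference vanishes in no other coordinate. All but finitely many convex combinations of these two vectors then serve as $v$.

Simultaneous approximation of the coefficients of $v$ shows that $Nv$ comes arbitrarily close to $\Gamma$ for arbitrarily large integers $N$. Given $\varepsilon>0$ and a sign, use density to choose an element of $\Gamma$ with $\pm(a_j-\eta_j)\in(\varepsilon,2\varepsilon)$. Add to it an element of $\Gamma$ close to $Nv$, with $N$ large. The sum $\eta$ still satisfies this condition, and also $|a_i-\eta_i|\geq1$ for all $i\neq j$.

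As $\varepsilon\to0$, the directions of the resulting vectors tend to $e_j$ for one sign and to $-e_j$ for the other. The cone is thus dense in $\R^n$, and a dense convex subset of $\R^n$ is all of it.
\end{proof}
\begin{lemma}\label{lemma:local}
Let $H\subset K$ be an additive monoid that generates $\R^n$ as a convex cone. Then $H$ is a group that spans $K$ over $\Q$. Moreover, if $\kappa\in K$ lies in $H_p$ for every prime $p$, then $\kappa\in H$.
\end{lemma}
\begin{proof}
Let $\eta\in H$. By Carath\'eodory's theorem, $-\eta$ is a nonnegative combination of linearly independent elements of $H$. The coefficients are the unique solution of a rational linear system, so they are rational. Hence $-N\eta\in H$ for some $N\geq1$, and $-\eta=(N-1)\eta-N\eta\in H$.

Since $H$ spans $\R^n$, it spans $K$ and contains a lattice $\Lambda$ of rank $n$. Given $p$, choose $\eta\in H$ with $\kappa-\eta$ in the open set $\Lambda\otimes\Z_p$. Then $N(\kappa-\eta)\in\Lambda$ for some $N$ prime to $p$, so $N\kappa\in H$. The ideal $\{N\in\Z:N\kappa\in H\}$ is therefore contained in no $p\Z$, and it contains $1$.
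\end{proof}

\section{Laplacian eigenvalues of trees}
\subsection{Prescribing simple roots}
We first treat roots at which no Weyl function has a pole.
\begin{definition}
A nonconstant squarefree monic polynomial $P\in\Z[x]$ with positive real roots is free if none of its roots is an eigenvalue of a grounded Laplacian. For free $P$, let $H\subset K$ be the additive monoid generated by the values $u_B(\theta)$ over all rooted trees $B$.
\end{definition}
By Lemma \ref{lemma:unit}, such a polynomial is free whenever none of its roots is a unit. Each $\eta\in H$ is a sum over some list of branches, and we may attach those branches to a new root. Lemma \ref{lemma:weyl} then shows that $1-\theta-\eta$ is invertible in $K$, and that
\begin{equation}\label{eqn:closed}
(1-\theta-\eta)^{-1}-1\in H\qquad\text{for every }\eta\in H.
\end{equation}
\begin{proposition}\label{proposition:group}
If $P$ is free, then $H$ generates $\R^n$ as a convex cone. In particular, $H$ is a group.
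\end{proposition}
\begin{proof}
Write $u_k$ for the function $u_B$ of the star with $k$ leaves, so that $u_0$ belongs to a single vertex. Lemma \ref{lemma:weyl} gives
\[
u_0=\frac{x}{1-x},\qquad u_k=-1+\frac{1-x}{(1-x)^2-kx}.
\]
No root equals $1$, which is the grounded eigenvalue of a single vertex. For each $j$, the numbers $u_k(\theta_j)$ are thus distinct and tend to $-1$. The ratios $u_0(\theta_j)/u_k(\theta_j)$ tend to the distinct numbers $\theta_j/(\theta_j-1)$, so Lemma \ref{lemma:cone} (ii) holds for large $k$.

To verify (i), we still need a positive value at $\theta_j$. If $\theta_j<1$, then $u_0$ provides one. If $\theta_j>1$, then $-1<u_k(\theta_j)<0$ for large $k$. The numbers $1-\theta_j-r\,u_k(\theta_j)$, for $r=0,1,2,\dots$, start negative and increase in equal steps smaller than one. None is zero, so one of them lies in $(0,1)$. For that $r$, the tree with $r$ such stars as its branches has $u_B(\theta_j)>0$.

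Apply Lemma \ref{lemma:cone} with $\Gamma=H$, $a_j=1-\theta_j$, $b_j=1$, and $c_j=-1$. The vectors it produces lie in $H$ by (\ref{eqn:closed}), and Lemma \ref{lemma:local} finishes the proof.
\end{proof}
It remains to approximate $-\theta$ at each prime. Paths are enough for this.
\begin{proposition}\label{proposition:paths}
If $P$ is free, then $-\theta\in H$.
\end{proposition}
\begin{proof}
Let $\mathcal O=\Z[\theta]$, and define $f_N\in\mathcal O$ for all integers $N$ by
\[
f_{-1}=f_0=1,\qquad f_N=(2-\theta)f_{N-1}-f_{N-2}.
\]
In particular, $f_{-2}=1-\theta$. By Lemma \ref{lemma:weyl} and induction, the path on $N\geq1$ vertices, rooted at an end, has Weyl value $f_{N-1}/f_N$.

Fix a prime power $p^j$. The recurrence acts invertibly on the finite set $(\mathcal O/p^j\mathcal O)^2$, so the sequence is periodic modulo $p^j$. If $N\geq2$ is a period, then $f_{N-1}\equiv1$ and $f_{N-2}\equiv1-\theta$. The path on $N-1$ vertices therefore has
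\[
u_B(\theta)=\frac{f_{N-2}}{f_{N-1}}-1\in-\theta+p^j(\mathcal O\otimes\Z_p).
\]
Hence $-\theta\in H_p$ for every $p$. Proposition \ref{proposition:group} and Lemma \ref{lemma:local} give $-\theta\in H$.
\end{proof}

\subsection{Prescribing repeated roots}
To repeat an eigenvalue, we need a converse to the first part of Lemma \ref{lemma:unit}. Its proof uses a coset that is closed under inversion. Additive subgroups with that property were classified in \cite{ggsz,mattarei}, although we do not use those results.
\begin{proposition}\label{proposition:units}
Every totally positive unit is an eigenvalue of the grounded Laplacian of a rooted tree.
\end{proposition}
\begin{proof}
Suppose that $\theta$ is a counterexample. Its minimal polynomial is then free, and $K$ is a number field. By Propositions \ref{proposition:group} and \ref{proposition:paths}, $H$ is a group containing $\theta$. Hence
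\[
X:=1+H=1-\theta-H.
\]
By (\ref{eqn:closed}), $X$ avoids zero and is closed under inversion. In particular, $-1\notin H$, and Lemma \ref{lemma:local} supplies a prime $p$ with $-1\notin H_p$.

We claim that $H$ is bounded in the completion $K_\pp$ for some prime $\pp$ above $p$. An unbounded closed $\Z_p$-submodule of a finite-dimensional $\Q_p$-space contains a line: rescale an unbounded sequence to the unit sphere and take a limit. Thus, if $V$ is the largest $\Q_p$-subspace in the open module $H_p$, then $H_p/V$ is bounded.

Were the claim false, $V$ would project nontrivially to each factor of $K_p=\prod_{\pp\mid p}K_\pp$. It would then contain a vector $v$ with no zero component. For large $j$, the element $1+p^{-j}v$ is invertible and lies in the closure of $X$. Its inverse lies in that closure by continuity, and these inverses tend to zero. This gives $-1\in H_p$, a contradiction.

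Fix such a $\pp$. The closure $H_\pp$ of $H$ in $K_\pp$ is a compact open subgroup. Since $X$ is bounded and closed under inversion, it is also bounded away from zero. Thus $Y=1+H_\pp$ avoids zero and is closed under inversion.

Let $\mathfrak b$ be the largest fractional ideal of $K_\pp$ contained in $H_\pp$. For $a\in Y$, the ball $a+\mathfrak b$ lies in $Y$ and avoids zero, so inversion maps it onto the ball $a^{-1}+a^{-2}\mathfrak b$. It follows that $a^{-2}\mathfrak b\subset H_\pp$, and maximality gives $|a|_\pp\geq1$. The same holds for $a^{-1}$, so every element of $Y$ has absolute value one.

We may now reduce $H_\pp$ to an additive subgroup $S$ of the residue field. The coset $1+S$ avoids zero and is closed under inversion. Moreover, $S$ contains the residue $\bar\theta$, which is nonzero because $\theta$ is a unit.

Put $\ell(x)=\prod_{s\in S}(x+s)$. This polynomial is invariant under translation by $S$, so $\ell'$ takes a single value on $S$. That value is nonzero because the roots of $\ell$ are simple. As $\deg\ell'<|S|$, the polynomial $\ell'$ is a nonzero constant. Using that $p$ divides $|S|$, we find
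\[
0\neq\frac{\ell'(1)}{\ell(1)}=\sum_{s\in S}\frac1{1+s}=\sum_{s\in S}(1+s)=\sum_{s\in S}s.
\]
The elements of a finite elementary abelian group sum to zero unless the group has order two. Hence $p=2$ and $1+S=\{1,1+\bar\theta\}$. Inversion fixes $1$, so it also fixes $1+\bar\theta$. This gives $\bar\theta^2=0$, a contradiction.
\end{proof}
Propositions \ref{proposition:group}, \ref{proposition:paths}, and \ref{proposition:units} now combine to answer Problem \ref{prob:lap}.
\begin{theorem}\label{theorem:main}
A monic polynomial $P\in\Z[x]$ divides $\det(x\mathbb I-L(T))$ for some tree $T$ if and only if all roots of $P$ are real and nonnegative and every repeated root is an algebraic unit.
\end{theorem}
\begin{proof}
Necessity follows from positive semidefiniteness and Lemma \ref{lemma:unit}. Conversely, write
\[
P=x^{\epsilon}P_0\prod_iQ_i^{m_i}.
\]
Here $\epsilon\in\{0,1\}$, the polynomial $P_0$ is squarefree with positive roots that are not units, and the $Q_i$ are the distinct minimal polynomials of the remaining roots.

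By Proposition \ref{proposition:units}, there are rooted trees $B_i$ such that $Q_i$ divides the characteristic polynomial of $R(B_i)$. Attach $m_i+1$ copies of each $B_i$ to a root $z$. Let $\phi$ be an eigenvector of $R(B_i)$ for a root of $Q_i$. Place multiples of $\phi$ on the copies of $B_i$, with coefficients summing to zero, and put zero elsewhere. This gives an $m_i$-dimensional space of Laplacian eigenvectors, whatever other branches are attached to $z$.

If $P_0\neq1$, then $P_0$ is free. Let $\eta$ be the sum of $u_B(\theta)$ over the branches chosen so far, computed in $\Q[x]/(P_0)$. Propositions \ref{proposition:group} and \ref{proposition:paths} give $-\theta-\eta\in H$, so we can attach further branches that bring the total to $-\theta$. By Lemma \ref{lemma:weyl}, every root of $P_0$ is then a Laplacian eigenvalue. Finally, zero is a Laplacian eigenvalue of every tree.
\end{proof}
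\begin{remark}
For every $k$, some tree has all of $1,2,\dots,k$ as Laplacian eigenvalues. By the matrix-tree argument in \cite{oh}, the order of any such tree is a multiple of $k!$.
\end{remark}
\begin{corollary}
Every totally real algebraic integer is an adjacency eigenvalue of the subdivision of a tree. A number is an adjacency eigenvalue of the line graph of a tree if and only if it is a totally real algebraic integer whose conjugates all exceed $-2$.
\end{corollary}
\begin{proof}
Let $C$ be the vertex-edge incidence matrix of a tree. Since trees are bipartite, $CC^\intercal=D+A$ is similar to $L$. The nonzero eigenvalues of the subdivision are thus the numbers $\pm\sqrt\theta$, where $\theta$ ranges over the nonzero Laplacian eigenvalues. The line graph has adjacency matrix $C^\intercal C-2\mathbb I$, and its eigenvalues are the numbers $\theta-2$. Apply Theorem \ref{theorem:main} to the minimal polynomial of $\lambda^2$ or of $\lambda+2$, respectively. For $\lambda=0$ in the first statement, take the path on three vertices.
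\end{proof}
Salez used his theorem to identify the atoms in the limiting adjacency spectrum of sparse random graphs. For the Laplacian, random graphs and random trees give different answers. Say that $\theta$ is macroscopic in a sequence of random graphs on $N$ vertices if, for some $\delta>0$, its Laplacian multiplicity is at least $\delta N$ with probability tending to one.
\begin{corollary}
For fixed $c>0$, the macroscopic eigenvalues of the Erd\H os--R\'enyi graph $G(N,c/N)$ are zero and the totally positive algebraic integers. The macroscopic eigenvalues of a uniformly random labelled tree are the totally positive units.
\end{corollary}
\begin{proof}
Necessity is clear in the first case and follows from Lemma \ref{lemma:unit} in the second. With probability tending to one, any fixed tree occurs a linear number of times as a component of $G(N,c/N)$ \cite{er}. The first claim thus follows from Theorem \ref{theorem:main}.

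Likewise, with probability tending to one, any fixed rooted tree occurs a linear number of times as a pendant subtree of a uniformly random labelled tree \cite{aldous}. Take the rooted tree whose branches are two copies of the tree from Proposition \ref{proposition:units}. Each occurrence supports an eigenvector $(\phi,-\phi)$, and for large $N$ the occurrences are disjoint.
\end{proof}

\section{Shallow trees with a prescribed eigenvalue}
We now turn to Problem \ref{prob:radius}. Define $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$, and let $\log^*n$ be the least $h$ with $\tow(h)\geq n$.

\subsection{A lower bound on the radius}
Modulo two, identical branches cancel in pairs. The same reduction is standard in counting homomorphisms modulo two \cite{fj}.
\begin{proposition}\label{proposition:lower}
For every $n$, there is a totally positive algebraic integer of degree $n$ that is neither an adjacency eigenvalue nor a Laplacian eigenvalue of any tree of radius less than $\log^*n-1$.
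\end{proposition}
\begin{proof}
Call a rooted tree reduced if no vertex has two children with isomorphic subtrees. A reduced tree of height at most $h+1$ is specified by a set of reduced trees of height at most $h$. Hence there are $\tow(h)$ reduced trees of height at most $h$. Their largest order $s_h$ satisfies $s_0=1$ and $s_{h+1}\leq1+\tow(h)s_h$, so $s_h\leq\tow(h+1)$.

Let $T$ have height at most $h$, and let $M(T)$ be one of $A(T)$, $L(T)$, and $R(T)$. Suppose that some vertex has two child subtrees isomorphic to $B$, and let $T'$ result from deleting both. Put $M_B=A(B)$ in the adjacency case and $M_B=R(B)$ otherwise. The two copies contribute equal terms to the Schur complement over $\F_2(x)$, and their deletion changes one degree by two. Therefore
\[
\det(x\mathbb I-M(T))\equiv\det(x\mathbb I-M_B)^2\det(x\mathbb I-M(T'))\pmod2.
\]
By induction on the order, every irreducible factor of the left side over $\F_2$ has degree at most $s_h$.

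Choose a monic $f\in\Z[x]$ of degree $n$ that is irreducible modulo two, and put
\[
P(x)=\prod_{j=1}^n(x-2Nj)+f(x)-x^n.
\]
Then $P\equiv f\pmod2$, so $P$ is irreducible. As $N\to\infty$, we have $N^{-n}P(Nx)\to\prod_j(x-2j)$, so all roots of $P$ are positive for large $N$. If one of them is an eigenvalue of a tree of radius $h$, then $n\leq s_h\leq\tow(h+1)$.
\end{proof}

\subsection{Adjacency eigenvalues at nearly optimal radius}
For a tree $B$ with root $z$, put $w_B=x^{-1}[(x\mathbb I-A)^{-1}]_{z,z}$. The Schur complement shows, as in \cite{salez}, that $w_B$ is a rational function of $y=x^2$, with
\begin{equation}\label{eqn:adj}
w_B=\frac{1}{y\,(1-\sum_iw_{B_i})}.
\end{equation}
The star with $k\geq0$ leaves has $w_B=1/(y-k)$.

Fix a totally real algebraic integer $\lambda\neq0$ and an integer $h_*\geq2$. Throughout this subsection, we suppose that $\lambda$ is not an adjacency eigenvalue of any rooted tree of height at most $h_*$, and we derive a bound on $h_*$.

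Let $P$ be the minimal polynomial of $\lambda^2$ and let $K=\Q(\lambda^2)$. Polynomials in $y$ are evaluated at $\lambda^2$ when regarded as elements of $K$ or $K_p$. For $h\leq h_*$, let $G_h\subset K$ be the additive monoid generated by the values $w_B$ for trees of height at most $h$. These values are finite by our supposition, and (\ref{eqn:adj}) gives
\begin{equation}\label{eqn:notone}
1\notin G_h\qquad\text{for }h<h_*.
\end{equation}

At each conjugate of $\lambda^2$, the values $1/(y-k)$ take both signs and accumulate at zero. The ratio of $1/y$ to $1/(y-1)$ separates the conjugates. Hence Lemma \ref{lemma:cone} applies to $\Gamma=G_1$ and the map in (\ref{eqn:adj}). It follows that $G_h$ satisfies the hypothesis of Lemma \ref{lemma:local} for $2\leq h\leq h_*$.

Now fix a prime $p$, and write $G_{h,p}$ for the closure of $G_h$ in $K_p$. By continuity, for $h<h_*$,
\begin{equation}\label{eqn:step}
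\gamma\in G_{h,p}\text{ and }1-\gamma\text{ invertible}\quad\Longrightarrow\quad\frac1{y(1-\gamma)}\in G_{h+1,p}.
\end{equation}
\begin{definition}
A monic polynomial $q\in\Z_p[y]$ is regular if it is invertible in $K_p$. It is $h$-full if it is regular and $r/q\in G_{h,p}$ for every $r\in\Z_p[y]$ with $\deg r<\deg q$. We write $\mathsf F(h,k)$ for the statement that every regular monic polynomial of degree $k$ is $h$-full.
\end{definition}
We will use four simple facts.
\begin{enumerate}
\item[(a)] Every monic polynomial over $\F_p$ has a regular monic lift, found by varying the constant term. By Nakayama's lemma, the regular monic polynomials of degree $k$ therefore span all polynomials of degree at most $k$ over $\Z_p$.
\item[(b)] A product of $h$-full polynomials that are pairwise coprime modulo $p$ is $h$-full, by partial fractions over $\Z_p$.
\item[(c)] The polynomial $y$ is regular, and $r/q=yr/(yq)$. Hence $\mathsf F(h,k)$ implies $\mathsf F(h,k-1)$.
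\item[(d)] $\mathsf F(1,1)$ holds, because $G_1$ contains $1/(y-k)$ for every nonnegative integer $k$, and these integers are dense in $\Z_p$.
\end{enumerate}
The next lemma shows that, after a few initial levels, each further level exponentiates the degree.
\begin{lemma}\label{lemma:growth}
Suppose that $\mathsf F(h,k)$ holds.
\begin{enumerate}
\item[\textup{(i)}] If $h+2\leq h_*$, then $\mathsf F(h+2,k+1)$ holds.
\item[\textup{(ii)}] If $h+1\leq h_*$ and $k\geq4$, then $\mathsf F(h+1,2^{k-2})$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $ye$ is $h'$-full of degree $m$, where $h'<h_*$, and that $q$ is regular and monic of degree $m$. Taking $\gamma=(ye-q)/(ye)$ in (\ref{eqn:step}) gives $e/q\in G_{h'+1,p}$. Thus $\mathsf F(h'+1,m)$ holds whenever such polynomials $e$ span all polynomials of degree less than $m$. We use this criterion in both parts.

(i) Let $e$ and $q$ be regular and monic of degree $k$. Taking $\gamma=(e-q)/e$ in (\ref{eqn:step}) gives $e/(yq)\in G_{h+1,p}$. Letting $e$ vary, we see from (a) that $yq$ is $(h+1)$-full. Letting $q$ vary, we may apply the criterion with $h'=h+1$ and $m=k+1$.

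(ii) Let $I$ be the number of monic irreducible polynomials of degree $k$ over $\F_p$, and put $t=\lfloor I/2\rfloor$ and $m=k(t+1)$. Fewer than $2p^{k/2}\leq p^k/2$ elements of $\F_{p^k}$ lie in proper subfields. Hence $kI\geq p^k/2$, and $m\geq kI/2\geq2^{k-2}$.

Choose regular monic lifts $\pi_1,\dots,\pi_t,\pi'_1,\dots,\pi'_t$ of $2t$ distinct irreducibles of degree $k$, and set
\[
\Pi_j=\pi_1\cdots\pi_j\,\pi'_{j+1}\cdots\pi'_t,\qquad0\leq j\leq t.
\]
Let $e_0$ be regular and monic of degree $k-1$. Then $ye_0$ is $h$-full, and its irreducible factors modulo $p$ have degree less than $k$. By (b), $ye_0\Pi_j$ is $h$-full of degree $m$.

We claim that the polynomials $e_0\Pi_j$ span all polynomials of degree less than $m$. Suppose that $\sum_jc_j\Pi_j=0$ over $\F_p$, with $\deg c_j<k$. The polynomial $\pi'_t$ divides every $\Pi_j$ except $\Pi_t$. It therefore divides $c_t$, and $c_t=0$. Dividing by $\pi'_t$ and repeating, we find that every $c_j$ is zero. The sums $\sum_jc_j\Pi_j$ thus form a space of dimension $k(t+1)=m$. The claim follows from (a) and Nakayama's lemma.

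The criterion gives $\mathsf F(h+1,m)$, and (c) completes the proof.
\end{proof}
\begin{theorem}\label{theorem:radius}
Every totally real algebraic integer of degree $n$ is an adjacency eigenvalue of a tree of radius at most $\log^*n+9$. For every $n$, some such number requires radius at least $\log^*n-1$.
\end{theorem}
\begin{proof}
The lower bound is Proposition \ref{proposition:lower}. If $n=1$, the star with $\lambda^2$ leaves suffices. Let $n\geq2$, and suppose that the upper bound fails for $\lambda$. We may then take $h_*=\log^*n+9$ above.

Fix $p$. Starting from $\mathsf F(1,1)$, four applications of Lemma \ref{lemma:growth} (i) give $\mathsf F(9,5)$. Define $k_0=5$ and $k_{i+1}=2^{k_i-2}$. By induction, $k_i\geq\tow(i+1)+3$. Part (ii) gives $\mathsf F(9+i,k_i)$ as long as $9+i\leq h_*$. Taking $i=\log^*n-1$ and using $\deg P\leq n$, we obtain $\mathsf F(h_*-1,\deg P)$.

The monic polynomial $q=P+1$ equals $1$ in $K_p$, so it is regular and $1=1/q\in G_{h_*-1,p}$. This holds for every $p$. Lemma \ref{lemma:local} gives $1\in G_{h_*-1}$, which contradicts (\ref{eqn:notone}).
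\end{proof}

\subsection{The normalized Laplacian}
For the normalized Laplacian $\mathbb I-D^{-1/2}AD^{-1/2}$, the equation at the root is homogeneous in the branch multiplicities. The primes then play no role, and the radius stays bounded.
\begin{theorem}\label{theorem:normalized}
A number is a normalized Laplacian eigenvalue of a tree with at least two vertices if and only if it is algebraic and all of its conjugates lie in $[0,2]$. A tree of radius at most three always suffices, and three cannot be replaced by two.
\end{theorem}
\begin{proof}
The eigenvalues are the numbers $1-t$ for which $tD-A$ is singular. They lie in $[0,2]$ and are the eigenvalues of the rational matrix $\mathbb I-D^{-1}A$, which proves necessity. For sufficiency, paths on two and three vertices handle $t=\pm1$ and $t=0$. We may thus assume that all conjugates of $t^2$ lie in $(0,1)$.

For a tree $B$ with root $z$, put $\widetilde D=D+e_ze_z^\intercal$ and $v_B=1-x^{-1}[(x\widetilde D-A)^{-1}]_{z,z}$. With $y=x^2$, the Schur complement gives
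\begin{equation}\label{eqn:norm}
v_B=1-\frac1{y\,(1+\sum_iv_{B_i})},\qquad[(xD-A)^{-1}]_{z,z}=\frac1{x\sum_iv_{B_i}},
\end{equation}
where the second identity requires at least one branch. The star with $k\geq0$ leaves has
\[
v_k=1-\frac1{(k+1)y-k}.
\]

Suppose that $t\widetilde D-A$ has a null vector $\phi$ for some $B$ of height at most two. Attach two copies of $B$ to a root. Then $(\phi,-\phi)$ is a null vector of $tD-A$, and we are done.

Otherwise, let $\Gamma\subset\Q(t^2)$ be the additive monoid generated by the values $v_k(t^2)$. At each conjugate of $t^2$, the value $v_0=1-1/y$ is negative, while the values $v_k$ are distinct and tend to one. For large $k$, the ratio $v_0/v_k$ separates the conjugates. By (\ref{eqn:norm}) and Lemmas \ref{lemma:cone} and \ref{lemma:local}, the monoid generated by the values $v_B(t^2)$ for trees of height at most two is a group. Some nonempty list of these values therefore sums to zero. Attaching the corresponding branches to a root makes $tD-A$ singular.

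Finally, take $t^2=(3+\sqrt5)/12$. In a tree of height at most two, every branch is a star, and its matrix $t\widetilde D-A$ is invertible because $t^2$ is irrational. If $tD-A$ were singular, then $\sum_iv_{B_i}$ would vanish at both conjugates $(3\pm\sqrt5)/12$. These lie in $(0,1/2)$, where every $v_k$ is strictly increasing, so this is impossible.
\end{proof}

\section{Conclusion}
We have shown that positivity and the unit condition on repeated roots are the only restrictions on a factor of the Laplacian characteristic polynomial of a tree. We have also found, to within an additive constant, the radius needed to realize an adjacency eigenvalue of given degree. Both arguments first use the real roots to make subtraction of branches possible, and then solve the remaining equation at each prime.

The radius question remains open for the Laplacian. Proposition \ref{proposition:lower} rules out a constant bound, while the paths in Proposition \ref{proposition:paths} have lengths that depend on the polynomial and not only on its degree. We do not know whether radius $\log^*n+O(1)$ suffices.

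Our proofs give no useful bound on the number of vertices. If $P(0)\neq0$ and $P$ divides the Laplacian characteristic polynomial of a tree, the matrix-tree theorem forces $P(0)$ to divide the order of that tree. It would be interesting to determine which orders occur, and how small they can be.

Finally, every construction here relies on vertices of large degree. We do not know how to describe the eigenvalues of trees of bounded maximum degree, where the sums of Weyl values available at a vertex no longer form a monoid.

\end{document}
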